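\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}^1}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Simultaneous uniformization in arbitrary genus]{Simultaneous Uniformization by Algebraic Correspondences in Arbitrary Genus}
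\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of finite-area hyperbolic orbifolds that are uniformized by an algebraic correspondence on the two sides of a finite graph. Non-homeomorphic pairs occur in every genus, and every pair that occurs is realized on the Riemann sphere. The two orbifolds always have the same genus, and they are homeomorphic if one of them is compact or if neither has a cone point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{algebraic correspondence} on a compact Riemann surface $X$ is an algebraic curve $\fC\subset X\times X$ without horizontal or vertical components, regarded as a multi-valued map. The graphs of the generators of a finitely generated Kleinian group form such a curve, and so does the graph of a rational map. Fatou \cite{Fat29} proposed studying both kinds of dynamics in this setting, and Bullett and Penrose \cite{BP94} found the first correspondences that combine them.

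By a theorem of Bers \cite{Ber60}, two homeomorphic hyperbolic orbifolds of finite area are the quotients of the two sides of a Jordan curve by one Kleinian group. We determine how far this theorem extends when the group is replaced by a correspondence.

\subsection*{Combination theorems for Fuchsian groups}
Building on \cite{MM1,MM2,LLM24}, Mj and Mukherjee \cite[Theorem~1.1]{MM3} uniformized certain non-homeomorphic pairs by a correspondence on a possibly noded surface. Their orbifolds are punctured spheres with at most one cone point of order two and at most one of order $n\geq3$ (put $n=1$ if there is none). The number $d=1-2n\chi$ must be the same for both.

Mukherjee and Viswanathan \cite{MV25} allowed a second cone point of order two, and combined any finite number of such orbifolds on a hyperelliptic surface. Their groups are inserted into Fatou components of an auxiliary polynomial, so two of the orbifolds need no longer occupy the two sides of the limit set. Luo, Mj and Mukherjee mated cusped triangle groups with Blaschke products \cite{LMM26a}. In \cite{LMM26b} they mated almost all Fuchsian lattices with polynomials, and showed that such matings can be algebraic only in genus zero. They also proved that any two torsion-free non-uniform lattices are topologically orbit equivalent on the circle.

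\subsection*{Statement of the main theorem}
All orbifolds below are connected, oriented, hyperbolic and of finite area. We write $\chi$ for the orbifold Euler characteristic, and call two orbifolds homeomorphic if they have the same signature. We allow $X$ to be disconnected, and replace a noded surface by its normalization.

\begin{defn}\label{bers_def}
An algebraic correspondence $\fC$ on $X$ is a \emph{Bers correspondence} for the orbifolds $\Sigma_1,\Sigma_2$ if $X=\Omega_1\sqcup\Lambda\sqcup\Omega_2$, where the following hold for $j=1,2$.
\begin{enumerate}[(BC-1)]
\item $\Omega_j$ is a finite union of disjoint simply connected domains, and $\Lambda$ is a finite graph, each edge of which has $\Omega_1$ on one side and $\Omega_2$ on the other.
\item $\fC\cap(\Omega_j\times X)=\fC\cap(X\times\Omega_j)$ is a finite union of graphs of conformal isomorphisms between components of $\Omega_j$.
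\item The groupoid generated by these isomorphisms is transitive on the components of $\Omega_j$, and the stabilizer of a component is a Fuchsian group uniformizing $\Sigma_j$.
\end{enumerate}
\end{defn}

The regular set of $\fC$ (see \cite{BP01}) is then $\Omega_1\sqcup\Omega_2$, and its quotient is $\Sigma_1\sqcup\Sigma_2$. Quasi-Fuchsian groups and the correspondences of \cite{MM3} are Bers correspondences.

Some condition like (BC-1) is needed to tie the two orbifolds together. Every signature is realized by an orbifold with an anticonformal involution, so every orbifold is the quotient of the regular set of an index two extension of a quasi-Fuchsian group. Two unrelated groups of this kind, on two spheres joined at a limit point, have any prescribed pair as their quotient.

The classification involves two conditions on the signatures. Call an integer $\nu\geq1$ a \emph{scale} of $\Sigma$ if $\Sigma$ has genus zero, has a puncture, and its cone orders form one of the lists
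\[
(\nu),\quad(\nu,2),\quad(\nu,2,2),\quad(2\nu),\quad(2\nu,2),
\]
where an entry equal to $1$ is omitted. The first condition is:
\begin{itemize}
\item[(Z)] $\Sigma_1,\Sigma_2$ have scales $\nu_1,\nu_2$ with $\nu_1\chi(\Sigma_1)=\nu_2\chi(\Sigma_2)$.
\end{itemize}

For the second, define coprime positive integers $a,b$ and a number $D>0$ by
\[
a\chi(\Sigma_1)=b\chi(\Sigma_2)=-D.
\]
Let $\alpha$ be the least non-negative multiple of $b$ with $\alpha\equiv-1\pmod a$. Define $\beta$ in the same way with $a,b$ exchanged, so that $\alpha+\beta=ab-1$. If $b$ is odd, let $\alpha'$ be the least positive multiple of $b$ with $\alpha'\equiv1\pmod{2a}$. If $a$ is odd, define $\beta'$ symmetrically. A \emph{block} is a set of cone points of $\Sigma_1\sqcup\Sigma_2$ whose orders are given by a row of the following table.
\[
\begin{array}{l|c|c|c|l}
\text{type}&\text{in }\Sigma_1&\text{in }\Sigma_2&\text{weight}&\text{allowed if}\\ \hline
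\mathrm{I}&an&bn&ab-1/n&n\geq2\\
\mathrm{II}_1&a&\text{none}&\alpha&a>1\\
\mathrm{II}_2&\text{none}&b&\beta&b>1\\
\mathrm{III}_1&2a&2&\alpha+\alpha'/2&a>1,\ b\text{ odd}\\
\mathrm{III}_2&2&2b&\beta+\beta'/2&b>1,\ a\text{ odd}\\
\mathrm{IV}&2\text{ if $b$ is odd}&2\text{ if $a$ is odd}&ab/2&\text{always}
\end{array}
\]
\begin{itemize}
\item[(N)] $\Sigma_1,\Sigma_2$ are both punctured and have the same genus $g$. Their cone points can be partitioned into blocks so that
\begin{equation}\label{main_ineq}
D\geq ab(2g-1)+(\text{total weight of the blocks}).
\end{equation}
Moreover, some block has type $\mathrm{I},\mathrm{II}_1$ or $\mathrm{III}_1$ if $a>1$, and some block has type $\mathrm{I},\mathrm{II}_2$ or $\mathrm{III}_2$ if $b>1$.
\end{itemize}

\begin{theorem}\label{main_thm}
For finite-area hyperbolic orbifolds $\Sigma_1,\Sigma_2$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
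\item Some compact, possibly noded, Riemann surface carries a Bers correspondence for $\Sigma_1,\Sigma_2$.
\item The Riemann sphere carries a Bers correspondence for $\Sigma_1,\Sigma_2$.
\item $\Sigma_1,\Sigma_2$ are homeomorphic, or satisfy {\upshape(Z)}, or satisfy {\upshape(N)}.
\end{enumerate}
In {\upshape(2)}, the branches on $\Omega_j$ can be assembled into conformal automorphisms that generate a properly discontinuous group with quotient $\Sigma_j$.
\end{theorem}

The hypothesis of \cite[Theorem~1.1]{MM3} is the case of (Z) in which only the lists $(\nu)$ and $(\nu,2)$ are used. We thus recover that theorem, now without nodes. There are further pairs in genus zero. By (Z), the Hecke orbifolds $(2,2r,\infty)$ and $(2,r+1,\infty)$ admit a Bers correspondence for every $r\geq2$, although their values of $d$ differ. By (N), so do $(3,3,\infty)$ and $(2,\infty,\infty)$. More significantly, the genus and the number of cone points can be arbitrary.

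\begin{cor}\label{exist_cor}
Let $a\geq2$, and let $\Sigma_1$ be punctured, of genus $g$, with cone orders $an_1,\dots,an_k$, where $k\geq1$. Let $\Sigma_2$ be punctured, of genus $g$, with cone orders $n_1,\dots,n_k$ (omitting ones) and with $\chi(\Sigma_2)=a\chi(\Sigma_1)$. Then $\hC$ carries a Bers correspondence for $\Sigma_1,\Sigma_2$.
\end{cor}

For example, any thrice-punctured torus can be uniformized together with any once-punctured torus that has one cone point of order two. So the genus zero restriction of \cite{LMM26b} does not persist when the polynomial is replaced by a second group. In the other direction, Bers' theorem cannot be extended to all pairs.

\begin{cor}\label{rigid_cor}
If $\Sigma_1,\Sigma_2$ admit a Bers correspondence, then they have the same genus. If moreover one of them is compact, or neither has a cone point, then they are homeomorphic.
\end{cor}

\subsection*{A sketch of the proof}
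To an action of a non-uniform lattice on a tree we attach a Bowen--Series map. It acts on a finite union of circles and is usually discontinuous. We show that, apart from Bers' examples, a Bers correspondence exists exactly when the two groups have conjugate maps of this kind.

The construction follows the scheme of \cite{MM2,MM3}: divide the disk by a finite rotation group, weld by David homeomorphisms, prove algebraicity, and lift by a rational map. Maps on two circles appear in \cite{LMM26a}. The new point is that discontinuities do no harm if both groups have the same ones. Conjugate maps arise because merging parallel edges of a ribbon graph, while multiplying the orders of the vertex groups, leaves the map unchanged.

For the converse, the orbit of a limit point identifies Cayley graphs of the two groupoids. In the cusped case a theorem of Mosher, Sageev and Whyte \cite{MSW03} turns these graphs into a common tree, and the two Bowen--Series maps become conjugate. A cusp of one group that is not a cusp of the other then has translation length at most two on the tree. (A related local obstruction, for matings with polynomials, is found in \cite{LMM26b}.) Homology modulo two shows that such cusps arrange the edges into bands, and counting gives (N), or (Z) if no cusp is shared.

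\subsection*{Organization of the paper}
Section~\ref{bs_sec} introduces the Bowen--Series maps and proves the distortion estimate needed for welding. Section~\ref{exist_sec} constructs the correspondences. Section~\ref{conj_sec} extracts a conjugacy from an arbitrary Bers correspondence. Section~\ref{num_sec} derives (Z) and (N) from a conjugacy and completes the proofs.

\section{Bowen--Series maps of actions on trees}\label{bs_sec}

In this section $\Gamma<\Aut(\D)$ is a non-uniform lattice, and $\D/\Gamma$ has genus $g$ and $s$ punctures.

\subsection{Trees and their quotients}
A \emph{$\Gamma$-tree} is a locally finite simplicial tree $T$ without leaves on which $\Gamma$ acts properly and cocompactly, possibly inverting edges. Put $\cR=T/\Gamma$. For a vertex $v$ of $\cR$, let $G_v$ be the stabilizer of a lift, $\nu_v$ its order, and $m_v$ the valence of the lift. For an oriented edge $e$, let $G_e$ be the stabilizer of an oriented lift and $r_e$ its order. We write $o(e)$ for the origin of $e$ and $\bar e$ for its reverse. An edge with $e=\bar e$ is a \emph{fold}. It is a half-edge of $\cR$ whose free end has order $2r_e$.

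Bass--Serre theory \cite{Ser80} gives
\begin{equation}\label{euler_eqn}
m_v=\sum_{o(e)=v}\frac{\nu_v}{r_e},\qquad
\chi(\D/\Gamma)=\sum_v\frac1{\nu_v}-\frac12\sum_e\frac1{r_e},
\end{equation}
where $e$ runs over oriented edges. The group $\pi_1(\cR)$ is the quotient of $\Gamma$ by its torsion elements, that is, the fundamental group of the underlying punctured surface. In particular $b_1(\cR)=2g+s-1$. The orders have the following property.
\begin{itemize}
\item[(F)] The points of $\cR$ of order greater than one form a forest. Each component has a vertex or free end, called its \emph{apex}, such that every edge of the component has the same order as its endpoint farther from the apex.
\end{itemize}
The components correspond to the cone points, and the order of the apex is the cone order. Indeed, each non-trivial finite subgroup of $\Gamma$ lies in a unique maximal one $M$, which is cyclic and malnormal and fixes a point $o\in T$. The stabilizer of a point, if contained in $M$, fixes the segment joining that point to $o$. So the points whose stabilizer is a non-trivial subgroup of $M$ form a tree, precisely invariant under $M$, and its quotient is the component in question.

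Note that a loop has order one. If a fold $e$ at $v$ has $r_e>1$, then its free end is an apex and $r_e=\nu_v$.

\subsection{The Bowen--Series map}
Orient $\bS$ counterclockwise. Each point $x$ of a circle has two \emph{sides} $x^+,x^-$, the germs of the arcs that begin and end at $x$. The set of all sides is compact in the topology generated by the intervals $[x^+,y^-]$.

The tree $T$ is equivariantly quasi-isometric to the dual tree of an ideal triangulation invariant under a torsion-free subgroup of finite index. Hence each side in $\bS$ determines an end of $T$. The two sides of $x$ give the same end unless $x$ is a parabolic fixed point $p$. In that case they give the two ends of the axis in $T$ of the stabilizer of $p$. We orient this axis from $p^-$ to $p^+$. The translation length $L$ of a generator of the stabilizer is the \emph{width} of the cusp.

The \emph{shadow} $\Sh(e)\subset\bS$ of an oriented edge of $T$ consists of the points with a side lying beyond $e$. It is a finite union of arcs, neither empty nor the whole circle. The initial points of these arcs are the parabolic points whose oriented axis contains $e$.

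\begin{defn}
Let $T^0$ be the vertex set of $T$, and put
\[
W=(T^0\times\bS)/\Gamma=\bigsqcup_vW_v,\qquad W_v=\bS/G_v.
\]
The \emph{Bowen--Series map} of $T$ acts on the sides of $W$ by $F[u,\xi]=[u',\xi]$, where $u'$ is the neighbor of $u$ in the direction of $\xi$.
\end{defn}

For the dual tree of an ideal fundamental polygon, this is the map of \cite{BS79}. The factor Bowen--Series maps of \cite{MM2} are also of this form.

A side of $[u,x]$ is periodic exactly when $x$ is fixed by an element of infinite order whose axis contains $u$. We call $[u,p]$ a \emph{corner} if $p$ is parabolic and $u$ lies on its axis. A cusp of width $L$ has $L$ corners $y_i$, $i\in\Z/L$, and
\begin{equation}\label{corner_eqn}
F(y_i^+)=y_{i+1}^+,\qquad F(y_i^-)=y_{i-1}^-.
\end{equation}
Away from the corners, $F$ is an orientation-preserving local homeomorphism of $W$. By \eqref{corner_eqn}, it is continuous at the corners of a cusp if and only if $L\leq2$.

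Let $\lambda_u$ be the probability measure on $\bS$ given by the limit of the non-backtracking random walk on $T$ starting at $u$. It has full support and no atoms. Its push-forward makes $W_v$ a metric circle of length one. If an edge $(u,u')$ lies over an edge from $v$ to $w$, then on its shadow $\lambda_{u'}=m_v(1-1/m_w)\lambda_u$. So $F$ is piecewise affine, and a piece that maps $W_v$ to $W_w$ has slope
\begin{equation}\label{slope_eqn}
\frac{\nu_w}{\nu_v}\,m_v\Big(1-\frac1{m_w}\Big).
\end{equation}

\subsection{Ribbon graphs}
A \emph{ribbon graph} is a finite connected graph, with folds allowed, together with a cyclic order on the oriented edges leaving each vertex. Thickening it defines its genus and its faces.

\begin{lem}\label{ribbon_lem}
Let $\cR$ be a ribbon graph with orders $\nu_v$ and $r_e=r_{\bar e}$, such that $r_e$ divides $\nu_{o(e)}$, property {\upshape(F)} holds, and the numbers $m_v$ in \eqref{euler_eqn} are at least two. Suppose that $\D/\Gamma$ has the genus of $\cR$, one puncture for each face, and the orders of the apexes as its cone orders.

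Then there is a $\Gamma$-tree with quotient $\cR$ and with the following property. Each $W_v$ is divided into arcs $I_e$, $o(e)=v$, of length $\nu_v/(r_em_v)$, in the given cyclic order. On $I_e$ the map $F$ is affine, starts at the terminal point of $I_{\bar e}$, and ends at the initial point of $I_{\bar e}$.
\end{lem}

\begin{proof}
Embed $\cR$ as a spine of $\D/\Gamma$ with the cone points at the apexes. Then $\Gamma$ is the fundamental group of a graph of groups on $\cR$ whose only non-trivial groups are at the apexes. Enlarge the groups along each component of the forest to the subgroups of the apex group having the prescribed orders. This does not change the fundamental group, since collapsing the components gives the same graph of groups in both cases. Let $T$ be the Bass--Serre tree of the enlarged graph of groups, with the valence two vertices over the free ends erased.

A primitive parabolic element translates a path in $T$ that lies over the boundary of a face, and its axis is obtained from this path by cancelling backtracks. The face boundaries cross each oriented edge of $\cR$ once. So the shadow of a lift of $e$ has at most one initial point modulo $G_e$. It has at least one, so there is no cancellation, and $\Sh(e)/G_e$ is a single arc.

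The shadows of the edges leaving a vertex have disjoint interiors. Hence this arc projects to an arc $I_e\subset W_v$ of the stated length. Two such arcs are consecutive exactly when a face boundary turns from one edge to the other, which gives the cyclic order. Finally, $\Sh(e)/G_e$ and $\Sh(\bar e)/G_e$ are complementary arcs of $\bS/G_e$. This gives the endpoints of $F(I_e)$.
\end{proof}

\subsection{A distortion estimate}
For an orientation-preserving circle homeomorphism $\psi$, let $\rho_\psi(t)$ be the supremum of $|\psi(J)|/|\psi(I)|$ over adjacent arcs $I,J$ of length $t$. We identify $\overline\D/G_v$ with $\overline\D$ by a power map. The next lemma plays the role of the estimates of \cite{LMMN}, which concern continuous circle coverings.

\begin{lem}\label{david_lem}
The arclength parametrization $\psi:\R/\Z\to W_v\cong\bS$ satisfies $\rho_\psi(t)=O(\log(1/t))$ as $t\to0$.
\end{lem}

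\begin{proof}
The claim is local, so it suffices to compare $\lambda=\lambda_u$ with Lebesgue measure $|\cdot|$ on $\bS$. Pass to a torsion-free subgroup of finite index, and fix an invariant ideal triangulation with $0$ in the interior of a triangle $\Delta_0$. Each edge cuts off an arc $A$ on the side away from $\Delta_0$. The \emph{level} of $A$ is the number of edges separating it from $0$. Each arc is the union of two \emph{children} of the next level. Choose equivariantly a point $z_A$ on the edge and a vertex $u_A$ of $T$, and put $\ell(A)=e^{-d(0,z_A)}$. We claim:
\begin{enumerate}[(i)]
\item If $B$ is a child of $A$, or an adjacent arc of the same level, then $\lambda(B)\asymp\lambda(A)$ and $\ell(B)\asymp\ell(A)$.
\item If $A$ has level $n$, then $\ell(A)\lesssim|A|\lesssim n\,\ell(A)$.
\end{enumerate}

The rays in $T$ from $u$ to points of $A$ pass within a bounded distance of $u_A$. So $d\lambda/d\lambda_{u_A}$ is constant on $A$ up to a bounded factor, and
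\begin{equation}\label{bd_eqn}
\lambda(B)/\lambda(A)\asymp\lambda_{u_A}(B)\qquad\text{for arcs }B\subset A.
\end{equation}
There are finitely many orbits of triangles, so (i) follows for children.

Now fix an ideal vertex $p$, and let $\Delta$ be the triangle at $p$ that is combinatorially closest to $\Delta_0$. The arcs with endpoint $p$ form two nested sequences $A_k^\pm$, $k\geq1$. Both $A_k^+$ and $A_k^-$ have the same level, which is at least $k$. For any vertex $u'$, a primitive parabolic fixing $p$ scales $\lambda_{u'}$ near its attracting side by $\prod(m_y-1)^{-1}$, the product being over one period of its axis. Its inverse has the same factor on the other side. There are finitely many orbits of pairs $(\Delta,p)$, so \eqref{bd_eqn} gives $\lambda(A_k^+)\asymp\lambda(A_k^-)$.

Next pass to the upper half-plane, with $p=\infty$ and $\Delta=(0,1,\infty)$. The edges at $p$ are vertical lines with spacing $\asymp1$, and their marked points have height $\asymp1$. The base point becomes $x_0+iy_0$ with $0<x_0<1$ and $y_0\lesssim1$. The distance formula and the Poisson kernel give
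\[
\ell(A_k^\pm)\asymp y_0/k^2\quad(k\geq1),\qquad |A_k^\pm|\lesssim y_0/k\quad(k\geq2).
\]
This completes (i). An arc of level $n\geq2$ shares an endpoint with its parent, so it is some $A_k^\pm$ with $2\leq k\leq n$. This gives the upper bound in (ii). The lower bound holds because $|A|\asymp e^{-\delta}$, where $\delta\leq d(0,z_A)$ is the distance from $0$ to the edge.

By (i), $\lambda$ decreases by a definite factor from an arc to each child. Let $I,J$ be adjacent arcs with $\lambda(I)=\lambda(J)=t$ small. Let $n$ be the largest level at which two adjacent arcs $A,A'$ cover $I\cup J$. Then $I\cup J$ contains a child of $A$ or $A'$, so $t\asymp\lambda(A)\asymp\lambda(A')$. Hence $n\lesssim\log(1/t)$, and $I$ contains a descendant $B$ of $A$ or $A'$ of level $n+O(1)$. Therefore
\[
|J|\leq|A|+|A'|\lesssim n\,\ell(B)\lesssim n|B|\leq n|I|.\qedhere
\]
\end{proof}

\section{Algebraic correspondences uniformizing two orbifolds}\label{exist_sec}

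Put $\D_1=\D$ and $\D_2=\hC\setminus\overline\D$, and write $\Sigma_j=\D_j/\Gamma_j$ with $\Gamma_j<\Aut(\D)$. Objects attached to a $\Gamma_j$-tree carry the index $j$. All conjugacies are orientation-preserving homeomorphisms $W_1\to W_2$.

\subsection{Conformal mating and algebraicity}
A \emph{David homeomorphism} is an orientation-preserving $W^{1,1}_{\mathrm{loc}}$ homeomorphism whose dilatation is exponentially integrable. We use three facts, all stated in \cite[\S2]{LMMN}.
\begin{enumerate}[(D-1)]
\item If $\rho_\psi(t)=O(\log(1/t))$, then $\psi$ extends to a homeomorphism of $\overline\D$ that is David on $\D$ \cite{CCH96,Zak08}.
\item A Beltrami coefficient on $\hC$ with exponentially integrable dilatation is that of a David homeomorphism of $\hC$. Two David homeomorphisms with the same coefficient on a domain differ there by postcomposition with a conformal map \cite{Dav88}, \cite[Chapter~20]{AIM09}.
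\item The image of $\bS$ under a David homeomorphism of $\hC$ is locally conformally removable: a homeomorphism between open sets that is conformal off this curve is conformal.
\end{enumerate}

\begin{prop}\label{mating_prop}
Suppose that the Bowen--Series maps of a $\Gamma_1$-tree and a $\Gamma_2$-tree are conjugate by an isometry. Then $\hC$ carries a Bers correspondence for $\Sigma_1,\Sigma_2$. Moreover $\Omega_j\cong\D_j\times\Z/N_j$ for some $N_j\geq1$, and the branches on $\Omega_j$ are the elements of a finite generating set of $\Gamma_j\times\Z/N_j$.
\end{prop}

\begin{proof}
Identify the two maps with a single map $F$ on $W$.

\emph{Welding.} Fix $v$. By Lemma~\ref{david_lem} and (D-1), the common arclength parametrization of $W_v$ extends to homeomorphisms $\psi_j:\overline{\D_j}\to\overline{\D_j}/G_{j,v}$ that are David in the interior. By (D-2), there is a David homeomorphism $H$ of $\hC$ such that $H\circ\psi_j^{-1}$ is conformal in the interior for $j=1,2$. We obtain a sphere $Y_v$ and a Jordan curve $\Lambda_v\subset Y_v$, identified with $W_v$, whose complementary components are $\D_1/G_{1,v}$ and $\D_2/G_{2,v}$. Thus $Y=\bigsqcup_vY_v$ is the union of the two sets $(T_j^0\times\overline{\D_j})/\Gamma_j$, glued along $W$.

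\emph{Algebraicity.} Let $\mathfrak A\subset Y\times Y$ consist of all pairs $([u,z],[u',z])$, where $j\in\{1,2\}$, $z\in\overline{\D_j}$, and $u,u'$ are adjacent in $T_j$. It is compact and symmetric, with finite fibers. Over $Y\setminus W$ it is an analytic curve, being the union of the images of the proper holomorphic maps $\D_j/G_e\to\D_j/G_v\times\D_j/G_w$.

Let $y\in W$ be a corner for neither group. On each of the two closed half-neighborhoods of $y$, the set $\mathfrak A$ is a union of graphs of homeomorphisms that are conformal in the interior. For both halves, their boundary values are the germ of $F$ at $y$ and the germs of the inverse branches of $F$ at $y$. These germs are distinct, since a non-trivial element of $\Gamma_j$ cannot fix an arc. So the branches on the two halves match in pairs and form local homeomorphisms, which are conformal by (D-3).

Thus $\mathfrak A$ is an analytic curve outside a finite subset of $Y\times Y$, and it is the closure of that curve. By the theorems of Remmert--Stein and Chow, $\mathfrak A$ is an algebraic correspondence.

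\emph{Passing to one sphere.} Fix a vertex $v$ and lifts $u_j\in T_j$. Choose $k$ so large that
\[
S_j=\{\gamma\in\Gamma_j:d(u_j,\gamma u_j)\leq k\}
\]
generates $\Gamma_j$ for $j=1,2$. The set $S_j$ is finite, symmetric, and invariant under multiplication by $G_{j,v}$ on both sides. Let $\mathfrak B$ be the part of $\mathrm{id}\cup\mathfrak A\cup\dots\cup\mathfrak A^{\circ k}$ that lies in $Y_v\times Y_v$. This is an algebraic correspondence. On $\D_j/G_{j,v}$ it relates the class of $z$ to the classes of $\gamma z$, $\gamma\in S_j$.

\emph{Removing the ramification.} Let $\nu_j=|G_{j,v}|$ and $N=\operatorname{lcm}(\nu_1,\nu_2)$. Let $c_j\in\D_j/G_{j,v}$ be the image of a fixed point of $G_{j,v}$. Draw $N$ parallel segments. Pinch their upper ends together in consecutive groups of $\nu_1$, and their lower ends in consecutive groups of $\nu_2$. The result is a plane bipartite graph, which is connected by the choice of $N$.

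By the Riemann existence theorem, this graph defines a rational map $R:\hC\to Y_v$ of degree $N$. It has local degree $\nu_j$ at every point over $c_j$, and at most one further critical value, which we place on $\Lambda_v$. Then $\Lambda=R^{-1}(\Lambda_v)$ is a finite graph. The set $\Omega_j=R^{-1}(\D_j/G_{j,v})$ consists of $N_j=N/\nu_j$ disks, on each of which $R$ is the quotient map $\D_j\to\D_j/G_{j,v}$. Put
\[
\fC=\{(z,w)\in\hC\times\hC:(R(z),R(w))\in\mathfrak B\}.
\]
On $\Omega_j\cong\D_j\times\Z/N_j$, this is the union of the graphs of the elements of $S_j\times\Z/N_j$.
\end{proof}

\subsection{Pairs of groups with the same Bowen--Series map}
In the setting of Lemma~\ref{ribbon_lem}, suppose that $e_1,\dots,e_k$ are consecutive at $v$ and that $\bar e_k,\dots,\bar e_1$ are consecutive at $w$. The two sequences may coincide. By that lemma and \eqref{slope_eqn}, $F$ is continuous and affine on $I_{e_1}\cup\dots\cup I_{e_k}$. We call such a family a \emph{band}. If the edges are partitioned into bands, then $F$ is determined up to isometry by the ribbon graph of bands, the ratios $\nu_w/\nu_v$, and the numbers $\sum_i\nu_v/r_{e_i}$.

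\begin{prop}\label{construct_prop}
If {\upshape(Z)} holds, or if {\upshape(N)} holds with $ab>1$, then the hypothesis of Proposition~\ref{mating_prop} is satisfied.
\end{prop}

\begin{proof}
Suppose first that $\Sigma$ has scale $\nu$ and $s$ punctures. Take one vertex of order $\nu$, with oriented edges in the cyclic order
\[
f_1,\ e_1,\dots,e_{s-1},\ f_2,\ \bar e_{s-1},\dots,\bar e_1.
\]
The loops $e_i$ have order one, and the folds $f_1,f_2$ are optional. Use a fold of order one for each entry $2$ after the first entry of the list of cone orders, and a fold of order $\nu$ if the list begins with $2\nu$. By \eqref{euler_eqn}, $m=2-2\nu\chi(\Sigma)>2$, so Lemma~\ref{ribbon_lem} applies. Edge reversal reverses the cyclic order, so $F$ is continuous, with slope $m-1$. It is therefore conjugate by a rotation to $x\mapsto(m-1)x$. This settles (Z).

Now assume (N) with $ab>1$. The weight of each block is congruent modulo $a\Z$ to $-a\sum1/\nu$, where the sum is over the orders of its cone points in $\Sigma_1$. The number $D$ satisfies the same congruence, with the sum over all cone points of $\Sigma_1$. The analogous statements hold for $b$ and $\Sigma_2$. So the two sides of \eqref{main_ineq} differ by $abq$ for an integer $q\geq0$.

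We build a ribbon graph $\cB$ with a positive integer $n_v$ at each vertex and a weight $\omega$ on each unoriented edge. Start with a central vertex. If there is a block of type I, assign one such block to the center and give the center its integer $n$. Otherwise give the center $n_v=1$. In that case assign to it one block of type $\mathrm{II}_1$ or $\mathrm{III}_1$ if $a>1$, and one of type $\mathrm{II}_2$ or $\mathrm{III}_2$ if $b>1$. Then add the following.
\begin{itemize}
\item For each remaining block of type I, a leaf with $n_v=n$, joined to the center by an edge of weight $ab$.
\item For each remaining block of type $\mathrm{II}_1$ or $\mathrm{III}_1$, a leaf with $n_v=1$, joined to the center by an edge of weight $\alpha+1$. For types $\mathrm{II}_2$ and $\mathrm{III}_2$, use the weight $\beta+1$.
\item For each block of type $\mathrm{III}_1$ or $\mathrm{III}_2$, a fold at its vertex, of weight $\alpha'/2$ or $\beta'/2$ respectively.
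\item For each block of type IV, a fold of weight $ab/2$ at the center.
\item $2g+q$ loops of weight $ab$ at the center, arranged so that $\cB$ has genus $g$.
\end{itemize}
Since $\alpha+\beta=ab-1$, we have $\sum\omega-\sum1/n_v=D$.

For $c\in\{a,b\}$, form a ribbon graph $\cR_c$ by setting $\nu_v=cn_v$ and replacing each edge of $\cB$ with a band, as follows.
\begin{itemize}
\item An edge that is not a fold and has $\omega=ck$ becomes $k$ parallel edges of order one. If instead $c>1$ and $\omega=ck+1$, add one more edge, of order $c$.
\item A fold with $2\omega=ck$ becomes $\lfloor k/2\rfloor$ nested loops of order one, surrounding a fold of order one if $k$ is odd. If instead $c>1$ and $2\omega=2ck+1$, it becomes $k$ nested loops of order one surrounding a fold of order $c$.
\end{itemize}
The congruences defining $\alpha,\beta,\alpha',\beta'$ show that these cases cover all edges.

Consider $\cR_a$. Its edges of order greater than one are the edges joining leaves of types $\mathrm{II}_2,\mathrm{III}_2$ to the center, and the folds of type $\mathrm{III}_1$. So (F) holds, and the apexes have exactly the orders listed in the $\Sigma_1$ column of the table. Each $m_v$ is at least two. Indeed, edges of $\cB$ other than folds have weight at least two, and if there are no such edges then $m_v=2+2n_vD$. The genus of $\cR_a$ is $g$, and \eqref{euler_eqn} gives the Euler characteristic $-D/a=\chi(\Sigma_1)$. Hence the number of faces equals the number of punctures of $\Sigma_1$, and Lemma~\ref{ribbon_lem} applies to $\Gamma_1$ and $\cR_a$. In the same way it applies to $\Gamma_2$ and $\cR_b$.

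In both graphs $\nu_w/\nu_v=n_w/n_v$. In both, the sum of $\nu_v/r_e$ over a band leaving $v$ is $n_v\omega$, or $2n_v\omega$ for a folded band. So the two Bowen--Series maps are conjugate by an isometry.
\end{proof}

\section{From correspondences to conjugacies}\label{conj_sec}

\begin{prop}\label{conj_prop}
Suppose that $\Sigma_1,\Sigma_2$ admit a Bers correspondence. Then either they are compact and homeomorphic, or both are punctured and there are $\Gamma_j$-trees whose Bowen--Series maps are conjugate.
\end{prop}

The proof occupies this section.

\subsection{Comparing Cayley graphs}
Identify each component of $\Omega_j$ with $\D_j$. By (BC-1) and Carath\'eodory's theorem, $\Lambda$ defines an orientation-preserving piecewise homeomorphism $h$, with finitely many pieces, from the ideal boundary of $\Omega_1$ to that of $\Omega_2$. It is a bijection on sides.

Call the isomorphisms in (BC-2) and their inverses \emph{generators}. They extend to M\"obius maps of the boundary circles. Near all but finitely many points of $\Lambda$, the relation $\fC\cup\fC^{-1}$ is a union of conformal germs, each of which restricts to a generator on $\Omega_1$ and to a generator on $\Omega_2$. A M\"obius map is determined by its values on any arc. So at every side, $h$ conjugates the germs of the generators for $\Omega_1$ bijectively to those for $\Omega_2$.

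Fix a component of $\Omega_j$, with stabilizer $\Gamma_j$. Let $K_j$ be the graph whose vertices are the elements of the groupoid defined on this component, with $k$ joined to $\sigma k$ for each generator $\sigma$. It is connected and locally finite. The group $\Gamma_j$ acts on it by $\gamma\cdot k=k\gamma^{-1}$, freely on the vertices and with finite quotient.

A \emph{transfer germ} is a germ of the form $\phi=k_2^{-1}hk_1$, $k_j\in K_j$, at a side $\xi$ in $\bS$. Transfer germs exist at every side and are unique up to postcomposition with $\Gamma_2$. The symmetric statement holds for their inverses. The identity of germs
\[
h\circ k=\Phi_\phi(k)\circ\phi
\]
defines a graph isomorphism $\Phi_\phi:K_1\to K_2$, and
\begin{equation}\label{equiv_eqn}
\Phi_{\gamma_2\phi\gamma_1}=\gamma_2\Phi_\phi\gamma_1\qquad(\gamma_j\in\Gamma_j).
\end{equation}
If $\phi$ is represented on an interval, then $\Phi_\phi(k)$ is a locally constant function of the side at which the germ is taken.

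Since $K_1\cong K_2$, the groups are both one-ended or both infinitely-ended. So the orbifolds are both compact or both punctured. In either case a side $\xi$ determines a point of the Gromov boundary $\partial K_j$, which depends continuously on $\xi$.

\begin{lem}\label{end_lem}
If $\phi$ is a transfer germ at $\xi$, then $\Phi_\phi$ sends the boundary point of $\xi$ to the boundary point of $\phi(\xi)$.
\end{lem}

\begin{proof}
Suppose that $\xi$ is a side of the attracting fixed point of a hyperbolic element $\gamma_1\in\Gamma_1$. Then $\phi\gamma_1=\gamma_2\phi$ for some $\gamma_2\in\Gamma_2$, which fixes $\phi(\xi)$ and is attracting on that side. The boundary points of $\xi$ and $\phi(\xi)$ are therefore the attracting points of $\gamma_1$ and $\gamma_2$. They correspond because $\Phi_\phi\gamma_1=\gamma_2\Phi_\phi$. Such sides are dense. Pointwise convergence of graph isomorphisms implies uniform convergence of their boundary maps, so the general case follows.
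\end{proof}

\subsection{Compact orbifolds}
Here $\partial K_j=\bS$. A vertex stabilizer in $\Aut(K_2)$ is an open profinite subgroup, and it acts continuously on $\bS$. A compact group of circle homeomorphisms is conjugate into $O(2)$, so the image of this stabilizer is finite. Hence the kernel of the action of $\Aut(K_2)$ on $\bS$ is open.

It follows that, on some open interval $J$, the germs of a representative $\phi$ all induce the same boundary map $\varphi$. By Lemma~\ref{end_lem}, $\phi=\varphi$ on $J$. If $\gamma_1\in\Gamma_1$ and $\gamma_1J\cap J\neq\emptyset$, then \eqref{equiv_eqn} gives $\varphi\gamma_1\varphi^{-1}\in\Gamma_2$. These elements generate $\Gamma_1$, because the translates of $J$ cover the connected space $\bS$. So $\varphi\Gamma_1\varphi^{-1}\subset\Gamma_2$, and by symmetry equality holds. Isomorphic cocompact Fuchsian groups have the same signature.

\subsection{Punctured orbifolds}
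Now $K_1$ is quasi-isometric to the trivalent tree. By \cite[Theorem~1]{MSW03}, a cobounded quasi-action on a bushy tree of bounded valence is quasiconjugate to an isometric action on another such tree. So $\Aut(K_1)$ acts on a locally finite tree, and there is a coarsely equivariant quasi-isometry from $K_1$ to this tree. Keep only the union of its bi-infinite geodesics, and erase the vertices of valence two. The result is a $\Gamma_1$-tree $T_1$ in which all valences are at least three. Transporting it by a fixed isomorphism $K_1\to K_2$ gives a $\Gamma_2$-tree $T_2$.

Each $\Phi_\phi$ induces an isomorphism $T_1\to T_2$. Every vertex is the center of three ends, so the image of a given vertex is again a locally constant function of the germ. By \eqref{equiv_eqn}, the formula
\[
H[u,\xi]=[\Phi_\phi(u),\phi(\xi)]
\]
defines a bijection from the sides of $W_1$ to those of $W_2$. By Lemma~\ref{end_lem}, $HF_1=F_2H$. Near each side, $H$ is induced by an orientation-preserving homeomorphism of arcs. By compactness it is a piecewise homeomorphism with finitely many break-points.

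We show that there are no break-points. Let $y_0=[u_0,x]\in W_1$. Choose a ray $u_0,u_1,\dots$ in $T_1$ whose first edge points towards neither side of $x$, and does not lie on the axis of the stabilizer of $x$ if that group is non-trivial. At most two edges are excluded, so such a ray exists. Put $y_i=[u_i,x]$. For $i\geq1$ we have $F_1(y_i^\pm)=y_{i-1}^\pm$, and the sides of $y_i$ are not periodic. So the points $y_i$ are distinct, and some $y_i$ with $i\geq1$ is not a break-point.

Then $H(y_i^\pm)=z^\pm$ for a point $z\in W_2$. This point is not periodic, so it is not a corner, and $F_2$ is continuous at $z$. Hence $H(y_{i-1}^\pm)=F_2(z^\pm)$ are the two sides of one point, and $y_{i-1}$ is not a break-point. By induction, neither is $y_0$.

The same argument applies to $H^{-1}$. So $H$ is a conjugacy, and Proposition~\ref{conj_prop} is proved.\qed

\section{Numerical consequences of a conjugacy}\label{num_sec}

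\begin{prop}\label{num_prop}
If a $\Gamma_1$-tree and a $\Gamma_2$-tree have conjugate Bowen--Series maps, then $\Sigma_1,\Sigma_2$ satisfy {\upshape(Z)} or {\upshape(N)}.
\end{prop}

Identify the two maps with one map $F$ on $W$. The quotient graphs $\cR_1,\cR_2$ then have the same vertex set $V$. By \eqref{corner_eqn}, if one corner of a cusp is also a corner for the other group, then all its corners are. We call such a cusp \emph{shared}, and let $s_0$ be the number of shared cusps. The map $F$ is continuous at the corners of an unshared cusp, so \emph{every unshared cusp has width at most two}.

\subsection{No shared cusp}
Suppose that $s_0=0$. Then $F$ is continuous, so all edges leaving a given vertex of $\cR_j$ end at the same vertex. Hence $|V|\leq2$.

Suppose that $V=\{v,w\}$. Every cusp of either group has width two and gives a fixed point of $F^2$ on $W_v$. In the metric of the first tree, $F$ is affine on each circle by \eqref{slope_eqn}. So $F^2$ has the form $x\mapsto\delta x+x_0$ on $W_v$, with $\delta\geq2$. Rotations of $W_v$ by multiples of $1/(\delta-1)$ extend to rotations of $W$ that commute with $F$, and they permute these fixed points transitively. Composing the conjugacy with one of them, we may assume that $s_0\geq1$. That case is treated below.

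Suppose that $V=\{v\}$. Then $F$ has degree $m_v-1$, so $m_v$ is the same for both trees. By \eqref{euler_eqn}, $m_v=2-2\nu_{j,v}\chi(\Sigma_j)$. Let $\Sigma_j$ have genus $g$ and $s$ punctures, and let $\cR_j$ have $f$ folds. Every oriented edge is crossed by the oriented axis of some cusp, and all widths are at most two. Therefore
\[
2(2g+s-1)+f\leq2s,
\]
so $g=0$ and $f\leq2$. By (F), at most one fold has order greater than one, and that order is $\nu_{j,v}$. Thus $\nu_{j,v}$ is a scale of $\Sigma_j$, and (Z) holds.

\subsection{Bands}
From now on $s_0\geq1$. We recover bands like those of Section~\ref{exist_sec}, although the trees need not come from ribbon graphs. Put
\[
\cE_j=(\{\text{oriented edges of }T_j\}\times\bS)/\Gamma_j=\bigsqcup_e\bS/G_e.
\]
Taking the origin gives a covering $o:\cE_j\to W$, of degree $\nu_v/r_e$ on the circle of $e$. Reversing edges gives an involution $\eta$.

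Call a side $[e,\xi]$ \emph{forward} if $e$ points towards $\xi$, and \emph{backward} otherwise. The map $o$ identifies the forward sides with the sides of $W$. The involution $\eta$ exchanges forward and backward sides, and $o\eta=Fo$ on forward sides. So the sides of $\cE_1$ and $\cE_2$ are identified, compatibly with $o$ and $\eta$. Over each corner of $\Gamma_j$ there are exactly two points of $\cE_j$ with one forward and one backward side. They are given by the two edges along the axis. All other points have two sides of the same kind.

For each corner of an unshared cusp, cut $\cE_j$ at these two points, and reglue forward to forward and backward to backward. Since $F$ is continuous at these corners, the result $\cE_0$ again covers $W$ and carries the involution $\eta$. It is determined by $F$ and the shared corners, so it does not depend on $j$. Let $\cB$ be the graph with vertex set $V$ whose oriented edges are the components of $\cE_0$, with reversal $\eta$. We call its edges \emph{bands}. A band is \emph{folded} if $\eta$ preserves it.

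To record the regluings, let $\Theta_j$ be the graph whose vertices are the oriented edges of $\cR_j$, with one edge for each corner of an unshared cusp. This edge joins the two oriented edges that leave the corner along the axis.

\begin{lem}\label{forest_lem}
The graph $\Theta_j$ is a forest. Each component preserved by $\eta$ contains exactly one fixed point of $\eta$, which is a fold of $\cR_j$ or the midpoint of an edge coming from a cusp of width one.
\end{lem}

\begin{proof}
A cusp of width two whose axis crosses $e$ and $e'$ gives two edges, joining $\bar e$ to $e'$ and $\bar e'$ to $e$. These are exchanged by $\eta$. A cusp of width one gives one edge, from $\bar e$ to $e$, which $\eta$ reverses. So $\Theta_j/\eta$ has one edge for each unshared cusp.

In $\Theta_j/\eta$, identify the images of all fixed points with a single vertex $*$. The other vertices are the unoriented edges of $\cR_j$ that are not folds. Modulo two and modulo $*$, the boundary of an edge is the class of the corresponding puncture in $H_1(\cR_j;\Z/2)$. This is the homology of the underlying punctured surface, in which any proper subset of the punctures is linearly independent. As $s_0\geq1$, the graph has no cycle.

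So each component of $\Theta_j/\eta$ is a tree containing the image of at most one fixed point. Its preimage consists of two copies of it, either disjoint or joined at that point.
\end{proof}

By the lemma, each regluing joins two different circles. So the oriented bands are the components of $\Theta_j$, and we regard them as sets of oriented edges of $\cR_j$. An unfolded band with $k$ edges accounts for $k-1$ unshared cusps. A folded band with $k$ loops accounts for $k$ of them, and contains at most one fold. If $\Sigma_j$ has genus $g_j$ and $s_j$ punctures, it follows that
\begin{equation}\label{genus_eqn}
b_1(\cB)=b_1(\cR_j)-(s_j-s_0)=2g_j+s_0-1.
\end{equation}
In particular $g_1=g_2=:g$.

A band $E$ from $v$ to $w$ covers $W_v$ with degree $\mu_E=\nu_{j,v}\sum_{e\in E}1/r_e$. Hence $\nu_{j,v}/\nu_{j,w}=\mu_E/\mu_{\bar E}$ does not depend on $j$. Since $\cB$ is connected, there are coprime $a,b$ and positive integers $n_v$ with
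\[
\nu_{1,v}=an_v,\qquad\nu_{2,v}=bn_v.
\]
Write $c_1=a$ and $c_2=b$. Give $E$ the weight $\omega_E=\mu_E/n_v=c_j\sum_{e\in E}1/r_e$ if it is unfolded, and half of this if it is folded. By \eqref{euler_eqn},
\begin{equation}\label{weight_eqn}
-c_j\chi(\Sigma_j)=\sum_E\omega_E-\sum_v\frac1{n_v}=:D,
\end{equation}
where $E$ runs over unoriented bands. So $a,b,D$ are the numbers defined in the introduction.

\subsection{Counting cone points}
Call a band \emph{$j$-fractional} if it contains an edge of $\cR_j$ of order greater than one. By (F), it contains at most one such edge, and there are the following possibilities.
\begin{itemize}
\item Let $E$ be unfolded. If it is not $j$-fractional, then $\omega_E\in c_j\Z$. Otherwise $\omega_E\in1/n_w+c_j\Z_{\geq0}$, where $w$ is the end farther from the apex, and $n_w$ is the smaller of the integers at the two ends.
\item Let $E$ be folded at $v$. If it is not $j$-fractional, then $2\omega_E\in c_j\Z$, and $E$ gives a cone point of order two of $\Sigma_j$ exactly when $2\omega_E/c_j$ is odd. Otherwise $2\omega_E\in1/n_v+2c_j\Z_{\geq0}$, and $E$ contains an apex of order $2c_jn_v$.
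\end{itemize}

Call $v$ \emph{heavy} if $n_v\geq2$ and \emph{light} otherwise. In each component of the forest (F) of $\cR_j$ that contains a vertex, call the vertex nearest the apex a \emph{$j$-top}. A fractional band whose ends are heavy has $\omega_E\notin\Z$, or $2\omega_E\notin\Z$ if it is folded. It is therefore fractional for both values of $j$. So the heavy parts of the two forests agree, and we choose the same heavy tops for both. Let there be $y$ heavy tops, $l$ light vertices, and $t_j$ light $j$-tops.

Each heavy vertex $w$ that is not a top is joined towards its top by a band of weight at least $1/n_w$. These terms make a non-negative contribution to \eqref{weight_eqn}. By \eqref{genus_eqn}, there are at least $l+y+2g-1$ other unfolded bands. For such a band, put $\epsilon_j=1$ if it is $j$-fractional and $\epsilon_j=0$ if not. Its weight is a positive integer congruent to $\epsilon_j$ modulo $c_j$ for $j=1,2$, so
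\[
\omega_E\geq ab-\epsilon_1\alpha-\epsilon_2\beta.
\]
If $c_j>1$, exactly $l-t_j$ of these bands are $j$-fractional, one for each light vertex that is not a $j$-top. If $a=1$ then $\alpha=0$, and if $b=1$ then $\beta=0$. Substituting in \eqref{weight_eqn} and using $\alpha+\beta=ab-1$, we get
\begin{equation}\label{final_eqn}
D\geq ab(2g-1)+\sum_{\text{heavy tops}}\Big(ab-\frac1{n_v}\Big)+\alpha t_1+\beta t_2+\sum_{E\text{ folded}}\omega_E.
\end{equation}
We now distribute the terms after the first among blocks.
\begin{itemize}
\item A heavy top $v$ without a fractional folded band gives a block of type I with $n=n_v$. If it has such a band, that band has weight at least $1/(2n_v)$, and we get a block of type I with $n=2n_v$.
\item Suppose that a folded band at a light vertex is fractional for both $j$. The vertex is then a top for both $j$, and $\alpha+\beta+\omega_E\geq ab-1/2$. This gives a block of type I with $n=2$.
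\item Suppose that a folded band at a light vertex is only $1$-fractional. Then $a>1$, the vertex is a $1$-top, and $2\omega_E$ is a multiple of $b$ congruent to $1$ modulo $2a$. So $b$ and $2\omega_E/b$ are odd, and $\alpha+\omega_E\geq\alpha+\alpha'/2$. This gives a block of type $\mathrm{III}_1$. Type $\mathrm{III}_2$ arises symmetrically.
\item Each remaining light $1$-top gives a block of type $\mathrm{II}_1$, with weight $\alpha$. Each remaining light $2$-top gives one of type $\mathrm{II}_2$, with weight $\beta$.
\item Each remaining folded band has $2\omega_E=abk$ with $k\geq1$. It gives a block of type IV if $k$ is odd, and no cone point if $k$ is even.
\end{itemize}
Every cone point has been used exactly once, and \eqref{final_eqn} implies \eqref{main_ineq}. If $c_j>1$, then every vertex of $\cR_j$ has order greater than one, so there is a $j$-top. It lies in a block of type $\mathrm{I}$, $\mathrm{II}_j$ or $\mathrm{III}_j$. Thus (N) holds, and Proposition~\ref{num_prop} is proved.\qed

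\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{simplelabel}]
The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ follows from Propositions~\ref{conj_prop} and~\ref{num_prop}. Assume (3). If the orbifolds are homeomorphic, take a finite symmetric generating set of the quasi-Fuchsian group given by Bers' theorem. This covers (N) with $a=b=1$, since the two orbifolds then have the same genus, cone orders and Euler characteristic. In all other cases, Propositions~\ref{construct_prop} and~\ref{mating_prop} give (2) and the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exist_cor}]
Here $b=1$ and $\alpha=a-1$. The $i$-th cone point of $\Sigma_1$ lies in a block of weight $a-1/n_i$, which has type I if $n_i\geq2$ and type $\mathrm{II}_1$ if $n_i=1$. If $\Sigma_1$ has $s$ punctures, then $D=a(2g-2+s)+\sum_i(a-1/n_i)$. So \eqref{main_ineq} reduces to $s\geq1$.
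\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid_cor}]
Both (Z) and (N) require the orbifolds to be punctured and of equal genus. If there are no cone points, then (Z) forces $\nu_1=\nu_2=1$ and (N) forces $a=b=1$. In either case the Euler characteristics agree.
\end{proof}

\subsection*{Higher Bowen--Series maps}
It is asked in \cite{MM3} whether the mating of a higher Bowen--Series map with a factor Bowen--Series map of the same degree lifts to an algebraic correspondence uniformizing the two orbifolds. For Bers correspondences the answer is negative in general. The higher Bowen--Series map of a sphere with four punctures and the Bowen--Series map of a sphere with six punctures both have degree $9$, but Corollary~\ref{rigid_cor} excludes this pair.

\subsection*{Regular sets with finitely many components}
Section~\ref{conj_sec} uses the assumption that the limit set is a finite graph, and we do not know whether it can be weakened as follows.

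\begin{question}
Suppose that a correspondence on a connected surface has a regular set $\Omega_1\sqcup\Omega_2$ with finitely many components, all simply connected, and satisfies {\upshape(BC-2)} and {\upshape(BC-3)}. Must it be a Bers correspondence?
\end{question}

% The proof heading in Section 5.4 refers to the main theorem, Theorem 1.2.
\makeatletter
\def\@currentlabel{1.2}\label{simplelabel}
\makeatother

\end{document}
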